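\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}

\title{Largest antichains of subspaces with restricted differences or bounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl conjectured sharp bounds for Sperner families with restricted differences in 1985, and for Sperner families of bounded diameter in 2017. We settle the vector space versions of both conjectures, over every finite field and in the full range of dimensions. Let \(\cF\) be an antichain of subspaces of \(\mathbb{F}_q^n\).
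\begin{enumerate}
\item If \(n\ge2s-1\) and \(\dim A-\dim(A\cap B)\) takes at most \(s\) values on distinct \(A,B\in\cF\), then \(\abs{\cF}\le\gb{n}{s}_q\). Only the complete levels \(s\) and \(n-s\) attain this bound.
\item If \(n>d\) and \(\dim(A+B)-\dim(A\cap B)\le d\) for all \(A,B\in\cF\), then \(\abs{\cF}\le\gb{n}{\lfloor d/2\rfloor}_q\).
\end{enumerate}
The proofs combine homogenization with a quadratic form built from a separate annihilating polynomial for each pair of dimensions. We also prove an intersecting shadow theorem for antichains on two arbitrary levels.
\end{abstract}

\section{Introduction}
By Sperner's theorem~\cite{Sperner}, a middle level is a largest antichain of subsets of an \(n\)-element set. When the members of an antichain must differ in only a few ways, or must be close to each other, one expects a lower level to take over this role. Two conjectures of Frankl make this precise.

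\begin{conj}[\cite{F85,F17}]\label{conj:frankl}
Let \(\cF\) be an antichain of subsets of an \(n\)-element set.
\begin{enumerate}
\item[(a)] If \(\abs{A\setminus B}\) lies in a given set of \(s\) positive integers for all distinct \(A,B\in\cF\), and \(n\) is large enough, then \(\abs{\cF}\le\binom{n}{s}\).
\item[(b)] If \(n>d\) and \(\abs{A\triangle B}\le d\) for all \(A,B\in\cF\), then \(\abs{\cF}\le\binom{n}{\lfloor d/2\rfloor}\).
\end{enumerate}
\end{conj}

In the setting of (a), Frankl~\cite{F85} obtained the bound \(\sum_{i\le s}\binom{n}{i}\), and improvements appear in~\cite{LL09,XuYip}. Ge, Xu and Zhao~\cite{GXZ} recently proved (a) for each fixed set of differences when \(n\) is large in terms of that set, and for the differences \(1,\ldots,s\) whenever \(n\ge2s-1\). Frankl~\cite{F17} proved (b) when \(n\) is at least quadratic in \(d\).

We study the same two problems in the subspace lattice. Let \(q\) be a prime power and \(V=\mathbb{F}_q^n\). Write \(\gb{V}{k}\) for the family of \(k\)-dimensional subspaces of \(V\), or \(k\)-spaces, and \(\gb{n}{k}\) for its size. For subspaces \(A,B\), put
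\[
\delta(A,B)=\dim A-\dim(A\cap B)=\dim(A+B)-\dim B.
\]
Given a nonempty set \(L\) of positive integers, we call a family \(\cF\) of subspaces \emph{\(L\)-differencing} if \(\delta(A,B)\in L\) whenever \(A,B\in\cF\) are distinct. Such a family is an antichain. The \emph{distance} between \(A\) and \(B\) is \(\delta(A,B)+\delta(B,A)\), and the \emph{diameter} of \(\cF\) is the largest distance between two members.

If all members of an \(L\)-differencing family have the same dimension, the bound \(\gb{n}{\abs{L}}\) is a theorem of Frankl and Graham~\cite{FG85}. Its known nonuniform extensions restrict intersections instead of differences. They either add lower order terms to the bound, as in the theorems of Lefmann~\cite{Lefmann} and of Alon, Babai and Suzuki~\cite{ABS}, or require \(n\) to be large in terms of the dimensions of the members, as in the work of Liu, Yu, Feng and Wu~\cite{LYFW}. For differences we obtain the exact bound for every \(L\), with no assumption on the dimensions.

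\begin{theorem}\label{thm:diff}
Let \(L\) be any set of \(s\ge1\) positive integers, and let \(n\ge2s-1\). Every \(L\)-differencing family \(\cF\) of subspaces of \(\mathbb{F}_q^n\) satisfies \(\abs{\cF}\le\gb{n}{s}\). If equality holds, then \(\cF=\gb{V}{s}\) or \(\cF=\gb{V}{n-s}\).
\end{theorem}

Both levels are \(\{1,\ldots,s\}\)-differencing, so the bound is sharp. The condition on \(n\) cannot be relaxed, because for \(n=2s-2\) the level \(\gb{V}{s-1}\) is \(\{1,\ldots,s\}\)-differencing and has more than \(\gb{n}{s}\) members.

Kleitman's diameter problem for arbitrary families of subspaces has received recent attention; see Lv and Xu~\cite{LvXu} and the references there. For antichains, the closest earlier result is due to Frankl and Tokushige~\cite{FT13}, who treated the stronger condition \(\dim(A+B)\le d\). Our second theorem needs only a bound on the diameter.

\begin{theorem}\label{thm:diam}
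Let \(n>d\ge0\). Every antichain \(\cF\) of subspaces of \(\mathbb{F}_q^n\) with diameter at most \(d\) satisfies \(\abs{\cF}\le\gb{n}{\lfloor d/2\rfloor}\).
\end{theorem}

The level \(\gb{V}{\lfloor d/2\rfloor}\) attains this bound. Theorems~\ref{thm:diff} and~\ref{thm:diam} are the direct translations of Conjecture~\ref{conj:frankl} to subspaces, although we do not know of a place where these translations were stated explicitly. Both proofs use \(q\ge2\) in an essential way, and they do not settle the corresponding statements for sets.

\section{Proof of Theorem~\ref{thm:diff}}\label{sec:diff}
We write \(\cF_r=\cF\cap\gb{V}{r}\), and define \(\cF_{<r}\), \(\cF_{\ge r}\) and so on in the same way. Let \(\partial_k\cF\) be the family of \(k\)-spaces contained in a member of \(\cF\), and let \(\nabla_k\cF\) be the family of \(k\)-spaces containing a member. Put \(\theta(a)=(q^a-1)/(q-1)\) and \(\gb{n}{-1}=0\). For \(1\le i\le n/2\) we have
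\begin{equation}\label{eq:ratio}
\gb{n}{i-1}\Big/\gb{n}{i}=\frac{q^i-1}{q^{n-i+1}-1}<2^{-(n-2i+1)}.
\end{equation}
Fix a nondegenerate symmetric bilinear form on \(V\). Since \(\delta(A^\perp,B^\perp)=\delta(B,A)\), the \emph{dual} family \(\cF^\perp=\{A^\perp:A\in\cF\}\) has the same differences and the same diameter as \(\cF\).

We collect three tools. The first is Sperner's theorem for subspaces; see~\cite{Engel}.

\begin{theorem}\label{thm:sperner}
An antichain of subspaces of \(V\) has at most \(\gb{n}{\lfloor n/2\rfloor}\) members, and the only antichains of this size are \(\gb{V}{\lfloor n/2\rfloor}\) and \(\gb{V}{\lceil n/2\rceil}\).
\end{theorem}

The second comes from Lubell's chain argument~\cite{Lubell}.

\begin{lemma}\label{lem:lym}
Let \(\cF\) be an antichain and \(1\le k\le n/2\). Then
\[
\abs{\nabla_k\cF_{\le k}}\ge\abs{\cF_{\le k}}
\qquad\text{and}\qquad
\abs{\nabla_k\cF_{<k}}\ge\abs{\cF_{<k}}\gb{n}{k}\Big/\gb{n}{k-1}.
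\]
In particular, \(\abs{\cF_{<k}}\le\gb{n}{k-1}\).
\end{lemma}

\begin{proof}
Let \(\cG\subseteq\cF_{\le k}\). A uniformly random maximal chain meets \(\cG\) with probability \(\sum_{A\in\cG}\gb{n}{\dim A}^{-1}\). When it does, its \(k\)-space belongs to \(\nabla_k\cG\). So this sum is at most \(\abs{\nabla_k\cG}/\gb{n}{k}\), and the lemma follows because \(\gb{n}{i}\) increases for \(i\le k\).
\end{proof}

The third tool is homogenization, stated in dual form. A real function \(c\) on a family of subspaces is \emph{\(k\)-null} if \(\sum_{A\supseteq T}c(A)=0\) for every \(T\in\gb{V}{k}\). Define the polynomials
\[
b_j(z)=\frac{1}{g_j}\prod_{i=0}^{j-1}(z-q^i),\qquad\text{where}\quad g_j=\prod_{i=0}^{j-1}(q^j-q^i).
\]
Then \(b_j\) has degree \(j\), and \(b_j(\abs{A\cap B})\) is the number of \(j\)-spaces in \(A\cap B\). Here \(\abs{A\cap B}=q^{\dim(A\cap B)}\).

\begin{lemma}\label{lem:hom}
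Let \(r\ge k\ge0\), and let \(c\) be a \(k\)-null function supported on subspaces of dimension at least \(r\). For \(X\in\gb{V}{r}\), put
\[
c^{(r)}(X)=\sum_{A\supseteq X}c(A)\gb{\dim A-k}{r-k}^{-1}.
\]
Then \(c^{(r)}\) is \(j\)-null for all \(0\le j\le k\). Consequently, \(\sum_Xc^{(r)}(X)f(\abs{B\cap X})=0\) for every subspace \(B\) and every polynomial \(f\) of degree at most \(k\).
\end{lemma}

\begin{proof}
If \(T\subseteq A\) and \(\dim T=k\), there are \(\gb{\dim A-k}{r-k}\) spaces of dimension \(r\) between \(T\) and \(A\). Hence \(\sum_{X\supseteq T}c^{(r)}(X)=\sum_{A\supseteq T}c(A)=0\). Sum this over all \(k\)-spaces \(T\) containing a fixed \(j\)-space \(S\). Every \(X\supseteq S\) is counted \(\gb{r-j}{k-j}\) times, so \(c^{(r)}\) is \(j\)-null. Summing next over the \(j\)-spaces \(S\subseteq B\) gives the last assertion for \(f=b_j\), and \(b_0,\ldots,b_k\) span the polynomials of degree at most \(k\).
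\end{proof}

\subsection{Sharp upper bound}
We first treat the case where \(L\) is an interval, that is, a set of consecutive integers. The next proof adapts the idea of Ge, Xu and Zhao~\cite{GXZ} of homogenizing the annihilating polynomial of a member on its own level. The uniform case is the theorem of Frankl and Graham~\cite{FG85}.

\begin{prop}\label{prop:interval}
Let \(\abs{L}=s\), and let \(\cF\) be an \(L\)-differencing family whose members have dimension at least \(s\). Suppose that \(L\) is an interval or that all members have the same dimension. Then the only \(s\)-null function on \(\cF\) is zero. In particular, \(\abs{\cF}\le\abs{\partial_s\cF}\).
\end{prop}

\begin{proof}
Suppose that \(c\ne0\) is \(s\)-null, and choose \(A\) in its support with the smallest dimension \(r\). Let \(B\ne A\) be in the support, and let \(X\) be an \(r\)-space in \(B\). Then
\[
\delta(A,B)\le\delta(A,X)=\delta(X,A)\le\delta(B,A).
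\]
Under either hypothesis this gives \(\delta(A,X)\in L\). So \(f(z)=\prod_{\ell\in L}(z-q^{r-\ell})\) vanishes at \(\abs{A\cap X}\). Lemma~\ref{lem:hom} now yields \(c(A)f(q^r)=0\), a contradiction. The last statement holds because being \(s\)-null imposes \(\abs{\partial_s\cF}\) linear conditions.
\end{proof}

Theorem~\ref{thm:sperner} proves Theorem~\ref{thm:diff} for \(n\in\{2s-1,2s\}\). For the rest of this section, let \(\cF\) be \(L\)-differencing and put
\[
m=n-2s\ge1,\qquad N=\gb{n}{s},\qquad M=\gb{n}{s-1},\qquad\lambda=\max L.
\]
Since \(\cF\) is an antichain, \(\nabla_s\cF_{<s}\) and \(\partial_s\cF_{\ge s}\) are disjoint. If \(L\) is an interval, Lemma~\ref{lem:lym} and Proposition~\ref{prop:interval} therefore give
\begin{equation}\label{eq:interval}
\frac{N}{M}\abs{\cF_{<s}}+\abs{\cF_{\ge s}}\le N,
\end{equation}
and so \(\abs{\cF}\le N\).

For general \(L\), passing to subspaces of a member can create differences outside \(L\). We use another feature of the problem: between two different levels at most \(s-1\) intersection dimensions occur, so an annihilating polynomial of degree \(s\) has a spare root. Within one level there need not be a spare root, and we require a sign condition instead.

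Call an integer \(r\in[s,n-s]\) \emph{good} if there is a list \(\eta_1,\ldots,\eta_s\in(0,1)\) that contains \(q^{-\ell}\) for every \(\ell\in L\) with \(\ell\le\min(r,n-r)\), and satisfies
\begin{equation}\label{eq:good}
\eta_1+\cdots+\eta_s\ge\theta(s)\left(q^{-r}+q^{r-n}\right).
\end{equation}
This notion is invariant under \(r\mapsto n-r\).

\begin{claim}\label{clm:good}
Let \(s\le r\le n-s\) and \(\rho=\min(r,n-r)\). If \(\rho\ne\lambda\), then \(r\) is good. The same is true if \(\rho=\lambda<n/2\) and \(L\) is not an interval.
\end{claim}

\begin{poc}
The right side of \eqref{eq:good} equals \(\theta(s)(q^{-\rho}+q^{\rho-n})\).

Suppose that \(\rho<\lambda\). Then \(L\cap\{1,\ldots,\rho\}\) is contained in an \((s-1)\)-element subset of \(\{1,\ldots,\rho\}\). Let \(\eta_1,\ldots,\eta_{s-1}\) be the numbers \(q^{-\ell}\) with \(\ell\) in this subset. Their sum is at least \(\theta(s-1)q^{-\rho}\), so \eqref{eq:good} holds with
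\[
\eta_s=q^{s-1-\rho}+\theta(s)q^{\rho-n}.
\]
We have \(\eta_s<1\), because \(\rho\ge s\), \(n-\rho\ge s+1\) and \(\theta(s)<q^s\).

In the other cases take the list \((q^{-\ell})_{\ell\in L}\). If \(\rho>\lambda\), its sum is at least \(\theta(s)q^{-\lambda}\ge2\theta(s)q^{-\rho}\), which suffices. If \(\rho=\lambda<n/2\) and \(L\) is not an interval, then \(\min L\le\lambda-s\). The sum is then at least
\[
q^{-\rho}\left(\theta(s-1)+q^s\right)\ge q^{-\rho}\left(\theta(s)+q^{s-1}\right)\ge\theta(s)\left(q^{-\rho}+q^{-\rho-1}\right),
\]
and \(-\rho-1\ge\rho-n\).
\end{poc}

On a single level, it is known that a nonpositive coefficient in the harmonic expansion of the annihilating polynomial improves the dimension bound; see Barg and Musin~\cite{BargMusin}. The next proposition uses the spare roots to obtain such a saving on all levels at once.

\begin{prop}\label{prop:gap}
If every \(r\in[s,n-s]\) with \(\cF_r\ne\varnothing\) is good, then \(\abs{\cF}\le N-\frac38M\).
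\end{prop}

\begin{proof}
By duality we may assume that \(\abs{\cF_{>n-s}}\le\abs{\cF_{<s}}\), and we write \(\abs{\cF_{<s}}=xM\). Let \(\cG\) consist of the members of \(\cF\) with dimension in \([s,n-s]\). Below, \(r\) and \(r'\) range over the dimensions that occur in \(\cG\).

For a function \(c\) on \(\cG\), let \(c_r\) be its restriction to \(\cF_r\). Define a vector \(W_jc\) indexed by \(\gb{V}{j}\) by \((W_jc)(T)=\sum_{A\supseteq T}c(A)\). Then
\begin{equation}\label{eq:gram}
\sum_{A\in\cF_r}\sum_{B\in\cF_{r'}}c(A)c(B)\,b_j(\abs{A\cap B})=\langle W_jc_r,W_jc_{r'}\rangle.
\end{equation}
Let \(D_j\) be the inclusion matrix with rows indexed by \(\gb{V}{j-1}\) and columns by \(\gb{V}{j}\), with \(D_0=0\). We use the standard identity
\begin{equation}\label{eq:commute}
D_sD_s^{\mathsf T}=D_{s-1}^{\mathsf T}D_{s-1}+\mu I,\qquad\mu=\theta(n-s+1)-\theta(s-1)=q^{s-1}\theta(m+2).
\end{equation}
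Indeed, the diagonal entries of the two products are \(\theta(n-s+1)\) and \(\theta(s-1)\). In both products, an off-diagonal entry is \(1\) if the two \((s-1)\)-spaces meet in dimension \(s-2\), and \(0\) otherwise. As \(\mu>0\), the image of \(D_s^{\mathsf T}\) has dimension \(M\).

\begin{claim}\label{clm:vanish}
If \(W_sc\) lies in the image of \(D_s^{\mathsf T}\), and \(W_{s-2}c_r=0\) for all \(r\), then \(c=0\). For \(s=1\) the second condition is omitted.
\end{claim}

\begin{poc}
Put \(u=W_sc\), \(v_r=W_{s-1}c_r\) and \(a_r=\theta(r-s+1)\). By Lemma~\ref{lem:hom}, \(W_jc_r=0\) for all \(j\le s-2\). Counting intermediate subspaces gives
\[
y:=D_su=\sum_ra_rv_r\qquad\text{and}\qquad D_{s-1}y=0.
\]
By \eqref{eq:commute}, the vector \(u-\mu^{-1}D_s^{\mathsf T}y\) lies in the kernel of \(D_s\). It also lies in the image of \(D_s^{\mathsf T}\), so it is zero. Therefore
\begin{equation}\label{eq:norm}
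\|u\|^2=\frac{\|y\|^2}{\mu}=\sum_{r,r'}\frac{a_ra_{r'}}{\mu}\langle v_r,v_{r'}\rangle.
\end{equation}

For each pair \((r,r')\) we now choose a real polynomial
\[
p_{rr'}=b_s+e_{rr'}b_{s-1}+(\text{a combination of }b_0,\ldots,b_{s-2})
\]
that vanishes at \(\abs{A\cap B}\) for all distinct \(A\in\cF_r\) and \(B\in\cF_{r'}\). Since \(g_s/g_{s-1}=q^{s-1}(q^s-1)\), every polynomial \(g_s^{-1}\prod_{i=1}^s(z-\xi_i)\) has this shape, with
\begin{equation}\label{eq:second}
e_{rr'}=\frac{\theta(s)-(\xi_1+\cdots+\xi_s)}{q^{s-1}(q^s-1)}.
\end{equation}

Let \(r\ne r'\), and put \(t=\dim(A\cap B)\). Both \(r-t\) and \(r'-t\) belong to \(L\), so \(\min(r,r')-t\in L\setminus\{\lambda\}\). This prescribes only \(s-1\) roots. By \eqref{eq:second}, we can choose the last root so that \(e_{rr'}=-a_ra_{r'}/\mu\).

For \(r=r'\), take \(\xi_i=\eta_iq^r\), where the list \((\eta_i)\) shows that \(r\) is good. Two \(r\)-spaces satisfy \(\delta(A,B)\le\min(r,n-r)\), so \(p_{rr}\) has the required zeros. Also \(p_{rr}(q^r)>0\), because every \(\eta_i<1\). From \(1\le r-s+1\le m+2\) we get
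\[
q^{s-1}(q^s-1)\frac{a_r^2}{\mu}=\theta(s)\frac{(q^{r-s+1}-1)^2}{q^{m+2}-1}\le\theta(s)q^{2r-n}.
\]
Together with \eqref{eq:good} and \eqref{eq:second}, this shows that \(e_{rr}+a_r^2/\mu\le0\).

Finally, sum \(c(A)c(B)p_{rr'}(\abs{A\cap B})\) over all \(r,r'\) and all \(A\in\cF_r\), \(B\in\cF_{r'}\). Only the terms with \(A=B\) survive. Evaluating the same sum by \eqref{eq:gram} and \eqref{eq:norm}, we find
\[
\sum_rp_{rr}(q^r)\|c_r\|^2=\|u\|^2+\sum_{r,r'}e_{rr'}\langle v_r,v_{r'}\rangle=\sum_r\left(e_{rr}+\frac{a_r^2}{\mu}\right)\|v_r\|^2\le0.
\]
Hence \(c=0\).
\end{poc}

It remains to count the linear conditions in Claim~\ref{clm:vanish}. The condition on \(W_sc\) has rank at most \(N-M\). Its rank is also at most \(N-xN\), since \(W_sc\) always vanishes on \(\nabla_s\cF_{<s}\), which has at least \(xN\) members by Lemma~\ref{lem:lym}. By \eqref{eq:ratio}, the number of remaining conditions is at most
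\[
(m+1)\gb{n}{s-2}\le(m+1)2^{-m-3}M\le M/8.
\]
Put \(R=\max(M,xN)\). We have shown that \(\abs{\cG}\le N-R+M/8\). Moreover \(N>4M\), so \(\abs{\cF\setminus\cG}\le2xM\le R/2\). Thus \(\abs{\cF}\le N-R/2+M/8\le N-\frac38M\).
\end{proof}

\begin{prop}\label{prop:noninterval}
If \(L\) is not an interval, then \(\abs{\cF}<N\).
\end{prop}

\begin{proof}
For \(n\ne2\lambda\), apply Claim~\ref{clm:good} and Proposition~\ref{prop:gap}. Now let \(n=2\lambda\). Since \(L\) is not an interval, \(s\ge2\) and \(\lambda\ge s+1\), so \(m\ge2\). Put \(L'=L\setminus\{\lambda\}\).

For each of the \(m\) integers \(r\in[s,n-s]\) other than \(\lambda\), we have \(\min(r,n-r)<\lambda\). So \(\cF_r\) is \(L'\)-differencing, and \(\abs{\cF_r}\le M\) by Proposition~\ref{prop:interval}. Lemma~\ref{lem:lym} and its dual give the same bound for \(\cF_{<s}\) and for \(\cF_{>n-s}\). Hence
\[
\abs{\cF\setminus\cF_\lambda}\le(m+2)M<(m+2)2^{-m-1}N\le N/2.
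\]

The members of \(\cF_\lambda\) containing a fixed \(1\)-space \(P\) give an \(L'\)-differencing family of \((\lambda-1)\)-spaces in \(V/P\). By Proposition~\ref{prop:interval}, there are at most \(\gb{n-1}{s-1}\) of them. Summing over \(P\), we obtain
\[
\abs{\cF_\lambda}\le\frac{\theta(n)}{\theta(\lambda)}\gb{n-1}{s-1}=\frac{\theta(s)}{\theta(\lambda)}N<N/2.\qedhere
\]
\end{proof}

Together with \eqref{eq:interval}, this establishes the bound in Theorem~\ref{thm:diff}.

\subsection{Extremal configurations}
The last step below adapts the argument with two bijections from~\cite{GXZ}. In a vector space it forces all dimensions to be equal at once.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:diff}]
Suppose that \(\abs{\cF}=N\). By Proposition~\ref{prop:noninterval}, \(L=\{\lambda-s+1,\ldots,\lambda\}\). Applying \eqref{eq:interval} to \(\cF\) and to \(\cF^\perp\) shows that all dimensions lie in \([s,n-s]\). By Proposition~\ref{prop:gap} and Claim~\ref{clm:good}, some member has dimension \(\lambda\) or \(n-\lambda\). After dualizing if necessary, we may choose \(A\in\cF_\lambda\).

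Every other member meets \(A\) in dimension at most \(s-1\). So no \(s\)-space in \(A\) belongs to \(\partial_s(\cF\setminus\{A\})\), and Proposition~\ref{prop:interval} gives \(N-1\le N-\gb{\lambda}{s}\). Hence \(\lambda=s\), that is, \(L=\{1,\ldots,s\}\) and \(\cF_s\ne\varnothing\).

The inclusion matrix between \(\gb{V}{s}\) and \(\cF\) is square, and it is nonsingular by Proposition~\ref{prop:interval}. A nonzero term of its determinant gives a bijection \(\varphi:\gb{V}{s}\to\cF\) with \(T\subseteq\varphi(T)\) for all \(T\). From \(\cF^\perp\) we likewise obtain a bijection \(\psi:\gb{V}{n-s}\to\cF\) with \(\psi(U)\subseteq U\) for all \(U\).

If \(V=T\oplus U\), then \(\delta(\varphi(T),\psi(U))\ge\delta(T,U)=s\), while \(\delta(\psi(U),\varphi(T))\le s\). Therefore
\[
\dim\varphi(T)\ge\dim\psi(U).
\]
Every \(s\)-space and every \((n-s)\)-space has exactly \(q^{s(n-s)}\) complements. So the two sides have the same sum over all complementary pairs \((T,U)\), and equality holds for each pair. Any two \(s\)-spaces have a common complement, so \(\dim\varphi(T)\) does not depend on \(T\). As \(\cF_s\ne\varnothing\), we conclude that \(\cF=\gb{V}{s}\).
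\end{proof}

\section{Proof of Theorem~\ref{thm:diam}}
Put \(k=\lfloor d/2\rfloor\). The case \(k=0\) is trivial, and the case \(n=2k+1\) is Theorem~\ref{thm:sperner}. In this section we therefore assume \(k\ge1\), and we write \(m=n-2k\ge2\) and \(N=\gb{n}{k}\).

\subsection{A shadow theorem for two levels}
Following the terminology of Nagy and Patk\'os~\cite{NagyPatkos} for sets, call an antichain \emph{\(k\)-close} if \(\delta(A,B)\le k\) for all members \(A,B\) with \(\dim A\le\dim B\). An antichain of diameter at most \(2k+1\) is \(k\)-close. For one level, the next statement is the subspace form of an inequality of Katona~\cite{Katona}.

\begin{prop}\label{prop:two}
Let \(k\le r<r'\), and let \(\cG=\cG_r\cup\cG_{r'}\) be a \(k\)-close antichain. Then \(\abs{\cG}\le\abs{\partial_k\cG}\).
\end{prop}

\begin{proof}
It suffices to show that every \(k\)-null function \(c\) on \(\cG\) is zero. Let \(c_r\) and \(c_{r'}\) be its restrictions to the two levels. The function in Lemma~\ref{lem:hom} is \(c^{(r)}=c_r+\gamma w\), where
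\[
w(X)=\sum_{B\in\cG_{r'},\,B\supseteq X}c(B)\qquad\text{and}\qquad\gamma=\gb{r'-k}{r-k}^{-1}.
\]
Since \(\cG\) is an antichain, \(c_r\) and \(w\) have disjoint supports.

Let \(f(z)=\prod_{j=1}^k(z-q^{r-j})/(q^r-q^{r-j})\). Each \(X\) in the support of \(c^{(r)}\) lies in some \(A\in\cG\). For every \(B\in\cG_{r'}\) we then have \(\delta(X,B)\le\delta(A,B)\le k\). So \(f(\abs{B\cap X})\) is \(1\) if \(X\subseteq B\), and \(0\) otherwise. By Lemma~\ref{lem:hom},
\[
0=\sum_{B\in\cG_{r'}}c(B)\sum_Xc^{(r)}(X)f(\abs{B\cap X})=\langle c^{(r)},w\rangle=\gamma\|w\|^2.
\]
Thus \(w=0\), so \(c_r=c^{(r)}\) is \(k\)-null, and then so is \(c_{r'}\). Each level of \(\cG\) is \(\{1,\ldots,k\}\)-differencing, so both functions vanish by Proposition~\ref{prop:interval}.
\end{proof}

\begin{cor}\label{cor:two}
Let \(\cF\) be a \(k\)-close antichain. If at most two of the families \(\cF_{k+1},\ldots,\cF_{n-k-1},\cF_{\ge n-k}\) are nonempty, then \(\abs{\cF}\le N\).
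\end{cor}

\begin{proof}
Let \(\cU=\partial_{n-k}\cF_{\ge n-k}\). By the dual of Lemma~\ref{lem:lym}, \(\abs{\cU}\ge\abs{\cF_{\ge n-k}}\). The family \(\cG=\cF_{k+1}\cup\cdots\cup\cF_{n-k-1}\cup\cU\) is an antichain on at most two levels. It is \(k\)-close, because \(\delta(A,B)\le k\) for every \(A\) when \(\dim B=n-k\). Its shadow \(\partial_k\cG=\partial_k\cF_{>k}\) is disjoint from \(\nabla_k\cF_{\le k}\). Lemma~\ref{lem:lym} and Proposition~\ref{prop:two} give
\[
\abs{\cF}\le\abs{\cF_{\le k}}+\abs{\cG}\le\abs{\nabla_k\cF_{\le k}}+\abs{\partial_k\cG}\le N.\qedhere
\]
\end{proof}

\subsection{Families on more levels}
When more levels are occupied, we can bound them separately. We need two known results. The first is the Erd\H{o}s--Ko--Rado theorem for vector spaces, due to Frankl and Wilson.

\begin{theorem}[\cite{FW86}]\label{thm:fw}
Let \(1\le t\le r\) and \(n\ge2r-t\). If any two members of \(\cG\subseteq\gb{V}{r}\) meet in dimension at least \(t\), then \(\abs{\cG}\le\max\left\{\gb{n-t}{r-t},\gb{2r-t}{r}\right\}\).
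\end{theorem}

The second describes the eigenspaces of the Grassmann scheme; see~\cite[Section~9.3]{BCN}.

\begin{theorem}\label{thm:scheme}
For \(n\ge2k\), the space of real functions on \(\gb{V}{k}\) is an orthogonal sum \(E_0\oplus\cdots\oplus E_k\), where \(E_0\) consists of the constants and \(\dim E_i=\gb{n}{i}-\gb{n}{i-1}\). Every matrix whose \((T,T')\) entry depends only on \(\dim(T\cap T')\) acts as a scalar on each \(E_i\).
\end{theorem}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:diam}]
Let \(\cF\) be an antichain of diameter at most \(2k+1\). We may assume that Corollary~\ref{cor:two} applies to neither \(\cF\) nor \(\cF^\perp\). In particular, at least two dimensions strictly between \(k\) and \(n-k\) occur, so \(m\ge3\). For distinct members both differences are positive, so their dimensions differ by at most \(2k-1\). At least three dimensions occur in \(\cF\), so \(k\ge2\) and \(n\ge7\).

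Write
\[
\beta=\frac{\abs{\cF_k}}{N},\qquad\beta'=\frac{\abs{\cF_{n-k}}}{N},\qquad\iota=\frac1N\sum_{k<r<n-k}\abs{\cF_r},\qquad\omega=\frac{\abs{\cF_{<k}}+\abs{\cF_{>n-k}}}{N}.
\]
We must show that \(\beta+\beta'+\iota+\omega\le1\).

By Lemma~\ref{lem:lym} and \eqref{eq:ratio}, each of \(\cF_{<k}\) and \(\cF_{>n-k}\) has fewer than \(2^{-m-1}N\) members. So \(\omega<2^{-m}\le1/8\).

For \(k<r<n-k\), apply Theorem~\ref{thm:fw} with \(t=r-k\). Writing \(j=\min(r-k,n-k-r)\), we get
\begin{equation}\label{eq:levels}
\abs{\cF_r}\le\gb{n-j}{k}\le q^{-jk}N,\qquad\text{and hence}\qquad\iota\le\frac{2}{q^k-1}.
\end{equation}

If \(B\in\cF_r\) and \(r\ge k+2\), then every member of \(\cF_k\) shares a \(1\)-space with \(B\). A given \(1\)-space lies in a fraction \(\theta(k)/\theta(n)\) of all \(k\)-spaces, so
\begin{equation}\label{eq:beta}
\beta\le\frac{\theta(k)\theta(r)}{\theta(n)}\le\theta(k)q^{r-n}.
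\end{equation}
Such a member exists with \(r\le n-k-1\), both in \(\cF\) and in \(\cF^\perp\). Thus \(\beta,\beta'\le\theta(k)q^{-k-1}<1/2\). The usual expander mixing argument shows that they cannot both be large.

\begin{claim}\label{clm:product}
We have \(\beta\beta'\le3\cdot2^{-n}\).
\end{claim}

\begin{poc}
Let \(K\) be the \(N\times N\) matrix indexed by \(\gb{V}{k}\times\gb{V}{n-k}\), with entry \(1\) for complementary pairs and \(0\) elsewhere. All its row and column sums equal \(h=q^{k(n-k)}\), and
\[
\frac Nh<\prod_{i\ge1}(1-2^{-i})^{-1}<\frac72.
\]
Theorem~\ref{thm:scheme} applies to the positive semidefinite matrix \(KK^{\mathsf T}\), which has trace \(Nh\) and eigenvalue \(h^2\) on \(E_0\). Let \(\sigma^2\) be its largest eigenvalue on \(E_0^\perp\), with \(\sigma\ge0\). By \eqref{eq:ratio}, each \(E_i\) with \(i\ge1\) has dimension at least \(\theta(n)-1\ge2^n-2\). Therefore
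\[
\frac{\sigma^2}{h^2}\le\frac{N/h-1}{2^n-2}\le3\cdot2^{-n}.
\]
Complementary subspaces have distance \(n>2k+1\). Splitting the indicator vectors of \(\cF_k\) and \(\cF_{n-k}\) into their constant and orthogonal parts, we obtain
\[
0=\boldsymbol{1}_{\cF_k}^{\mathsf T}K\boldsymbol{1}_{\cF_{n-k}}\ge hN\beta\beta'-\sigma N\sqrt{\beta\beta'}.
\]
So \(\beta\beta'\le\sigma^2/h^2\), as required.
\end{poc}

If \(\beta,\beta'\le b\) with \(b>0\), then \((b-\beta)(b-\beta')\ge0\), and Claim~\ref{clm:product} gives
\begin{equation}\label{eq:sum}
\beta+\beta'\le b+\frac{3\cdot2^{-n}}{b}.
\end{equation}
Suppose first that \(q^k\ge8\). Taking \(b=1/2\) and using \eqref{eq:levels}, we find
\[
\beta+\beta'+\iota+\omega\le\frac12+\frac1{16}+\frac27+\frac18<1.
\]

The only remaining case is \(q=k=2\), where \(\iota\le2/3\). If \(\beta=\beta'=0\), the total is at most \(2/3+1/8<1\). So by duality we may assume that \(\cF_2\ne\varnothing\). All members then have dimension at most \(5\).

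If \(n\ge8\), then \(\cF_{\ge n-2}=\varnothing\). Since Corollary~\ref{cor:two} does not apply, \(\cF_3\), \(\cF_4\) and \(\cF_5\) are all nonempty. Now \eqref{eq:beta} with \(r=4\) gives \(\beta\le3/16\), and the total is at most \(3/16+2/3+1/16<1\).

If \(n=7\), then \eqref{eq:levels} gives \(\abs{\cF_3},\abs{\cF_4}\le N/4\), so \(\iota\le1/2\). Also \(\omega<1/16\), because \(\cF_{>5}=\varnothing\). Finally, \eqref{eq:sum} with \(b=\theta(2)2^{-3}=3/8\) gives \(\beta+\beta'\le7/16\). The total is again less than \(1\), which finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} N.~Alon, L.~Babai and H.~Suzuki. Multilinear polynomials and Frankl--Ray-Chaudhuri--Wilson type intersection theorems. \emph{J. Combin. Theory Ser. A} 58 (1991), 165--180.

\bibitem{BargMusin} A.~Barg and O.~R. Musin. Bounds on sets with few distances. \emph{J. Combin. Theory Ser. A} 118 (2011), 1465--1474.

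\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{Engel} K.~Engel. \emph{Sperner Theory}. Cambridge University Press, 1997.

\bibitem{F85} P.~Frankl. Bounding the size of a family knowing the cardinality of differences. \emph{Studia Sci. Math. Hungar.} 20 (1985), 33--36.

\bibitem{F17} P.~Frankl. Antichains of fixed diameter. \emph{Moscow J. Combin. Number Theory} 7 (2017).

\bibitem{FG85} P.~Frankl and R.~L. Graham. Intersection theorems for vector spaces. \emph{European J. Combin.} 6 (1985), 183--187.

\bibitem{FT13} P.~Frankl and N.~Tokushige. The Katona theorem for vector spaces. \emph{J. Combin. Theory Ser. A} 120 (2013), 1578--1589.

\bibitem{FW86} P.~Frankl and R.~M. Wilson. The Erd\H{o}s--Ko--Rado theorem for vector spaces. \emph{J. Combin. Theory Ser. A} 43 (1986), 228--236.

\bibitem{GXZ} G.~Ge, Z.~Xu and X.~Zhao. Largest Sperner families with restricted differences. arXiv:2607.22298, 2026.

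\bibitem{Katona} G.~O.~H. Katona. Intersection theorems for systems of finite sets. \emph{Acta Math. Acad. Sci. Hungar.} 15 (1964), 329--337.

\bibitem{Lefmann} H.~Lefmann. On families in finite lattices. \emph{European J. Combin.} 11 (1990), 165--179.

\bibitem{LL09} J.~Liu and J.~Liu. Set systems with cross \(\mathcal{L}\)-intersection and \(k\)-wise \(\mathcal{L}\)-intersecting families. \emph{Discrete Math.} 309 (2009), 5920--5925.

\bibitem{LYFW} J.~Liu, G.~Yu, L.~Feng and Y.~Wu. Snevily's conjecture about \(\mathcal{L}\)-intersecting families on set systems and its analogue on vector spaces. arXiv:2403.04139, 2024.

\bibitem{Lubell} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory} 1 (1966), 299.

\bibitem{LvXu} C.~Lv and Z.~Xu. Kleitman's theorem over vector spaces: parity phenomena in canonical and global stability. arXiv:2605.19526, 2026.

\bibitem{NagyPatkos} D.~T. Nagy and B.~Patk\'os. On \(L\)-close Sperner systems. \emph{Graphs Combin.} 37 (2021), 789--796.

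\bibitem{Sperner} E.~Sperner. Ein Satz \"uber Untermengen einer endlichen Menge. \emph{Math. Z.} 27 (1928), 544--548.

\bibitem{XuYip} Z.~Xu and C.~H. Yip. Sperner systems with restricted differences. arXiv:2210.02409, 2022.

\end{thebibliography}
\end{document}
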